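\documentclass[runningheads]{llncs}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{framed}
\usepackage{enumerate}
\usepackage[breaklinks,bookmarks=false]{hyperref}

\newcommand{\bigo}{\mathcal{O}}
\newcommand{\ETSP}{k\mbox{-}\textrm{ETSP}}
\newcommand{\CETSP}{(V,X,L)\mbox{-}\textrm{ETSP}}
\newcommand{\GETSP}{(R,D,M)\mbox{-}\textrm{GETSP}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\title{Euclidean TSP with few inner points,\\ faster and in sublinear space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\authorrunning{}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
We look for a shortest tour through $n$ points in the plane, all but $k$ of which lie on the boundary of their convex hull. The best known algorithm for small $k$ takes $\bigo(nk^{2}+k^{\bigo(\sqrt{k})})$ time and linear space [Gawrychowski and Rusak, 2014]. Without the parameter, the best known bound is $2^{\bigo(\sqrt{n})}$ time, obtained with superpolynomial space [de Berg, Bodlaender, Kisfaludi-Bak, Kolay, SIAM J. Comput. 52(3)]. We improve on both with a deterministic algorithm that takes $\bigo(n\log k)+2^{\bigo(\sqrt{k})}$ time and $\bigo(\sqrt{k}+\log^{\bigo(1)}n)$ working space. In particular, any planar instance can be solved in $2^{\bigo(\sqrt{n})}$ time and $\bigo(\sqrt{n})$ working space. The main step is a geometric separator for which the points on the hull add only a polylogarithmic number of bits to the description of the crossing edges. We combine it with a short encoding of how the pieces of the tour are connected.
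\end{abstract}

\section{Introduction}

Finding a shortest tour through $n$ points in the Euclidean plane is NP-hard~\cite{npcomplete}, but geometry makes it possible in subexponential time. Smith~\cite{Smith}, Kann~\cite{Kann}, and Hwang, Chang, and Lee~\cite{separators} used separators to obtain $n^{\bigo(\sqrt{n})}$ time. Much later, de Berg, Bodlaender, Kisfaludi-Bak, and Kolay~\cite{BBKK} brought this down to $2^{\bigo(\sqrt{n})}$. Their algorithm keeps track of connectivity with the rank-based approach, which stores families of partial solutions of size exponential in $\sqrt{n}$.

The problem is trivial for points in convex position. This led Deineko, Hoffmann, Okamoto, and Woeginger~\cite{parametrized} to parameterize it by the number $k$ of \emph{inner} points, those strictly inside the convex hull. We call this version $\ETSP$, and we call the other points \emph{outer}. They solved it in $\bigo(2^{k}k^{2}n)$ time, and Knauer and Spillner~\cite{fasterparametrized} in $\bigo(k^{11\sqrt{k}}k^{1.5}n^{3})$ time.\footnote{As explained in~\cite{GR}, the bound for tours appears in the technical report accompanying~\cite{fasterparametrized}.} Gawrychowski and Rusak~\cite{GR} then reduced the instance to $\bigo(k^{2})$ points and achieved $\bigo(nk^{2}+k^{\bigo(\sqrt{k})})$ time in linear space. To our knowledge this is still the best bound in terms of $k$. Note that a $2^{\bigo(\sqrt{n})}$ time algorithm run on the reduced instance would only give $2^{\bigo(k)}$.

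\paragraph{Contribution.}
We solve $\ETSP$ deterministically in $\bigo(n\log k)+2^{\bigo(\sqrt{k})}$ time and $\bigo(\sqrt{k}+\log^{\bigo(1)}n)$ working space. Compared with~\cite{GR}, the exponent loses its factor of $\log k$, the term $nk^{2}$ becomes $n\log k$, and the space becomes sublinear. Compared with the planar case of~\cite{BBKK}, the exponent depends on $k$ instead of $n$, and even when $k$ is close to $n$ the working space is only $\bigo(\sqrt{n})$. We are not aware of an earlier algorithm with $2^{\bigo(\sqrt{n})}$ time and polynomial space. The hidden constants are large, and we make no attempt to optimize them.\footnote{By~\cite{BBKMZ}, a running time of $2^{o(\sqrt{k})}n^{\bigo(1)}$ would contradict the Exponential Time Hypothesis. Refutations of that hypothesis were announced in 2026 (see the accounts in~\cite{Bartlmae,Gaspers}), so we do not claim that the exponent is optimal. We know of no faster algorithm for Euclidean TSP derived from them, and nothing below depends on the hypothesis.}

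\paragraph{Overview.}
In Section~\ref{sec:reduction} we shrink the instance to $\bigo(k^{3})$ points. The exchange argument is a simpler variant of the one in~\cite{GR}, and the speedup comes from Matou\v{s}ek's partition theorem~\cite{Matousek}.

In Section~\ref{sec:searching} we construct the separator. As in~\cite{BBKK}, it is a square chosen by averaging over concentric squares and over all scales, and its analysis rests on the packing property of optimal tours~\cite{Kann,SmithWormald}. The additional observation is that a convex curve meets a random square in $\bigo(1)$ grid cells per scale on average. Hence, on an instance with $N$ points, the edges that meet the square can be described with $\bigo(\sqrt{k}+\log^{2}N)$ bits.

In Section~\ref{sec:recursion} we recurse on the two sides of the square. Instead of storing partial solutions, we guess which ends of the cut edges are connected on each side. Non-crossing matchings are a standard tool for this in planar problems~\cite{Arora,DKW,DPBF,DFT}. Our subproblems live in regions bounded by many squares, and we show that this costs only a polylogarithmic number of extra bits. The device of balancing the points and the boundary in turn is also used in~\cite{BBKK}.

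\paragraph{Assumptions.}
The model is the Real RAM with square roots. The input is read-only, the output is write-only, and space is the number of other words used. The outer points are given in their cyclic order. This is implicit in every bound that is linear in $n$, since otherwise even the case $k=0$ requires sorting. The points are distinct and not all collinear, but need not be in general position. We assume $k\geq 2$, as one scan of the hull suffices otherwise. The length of a segment $pq$ is $|pq|$, and logarithms are binary. We use the classical fact that every shortest tour of a non-collinear set is a simple polygon and visits the outer points in their cyclic order~\cite{QS}.

\section{The reduction}\label{sec:reduction}

We will replace long stretches of the convex hull with single segments that the tour is forced to use. This leads to the following problem.

\begin{framed}
\noindent \emph{\textbf{Constrained Euclidean Traveling Salesman Problem}} $\CETSP$
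\\[5pt]
\noindent The input consists of a set $V$ of $k$ points, a set $X$ of further points lying on the boundary $\partial C$ of a convex polygon $C$, and a set $L$ of \emph{links}. A link is a segment contained in $\partial C$ whose ends are in $X$ and which contains no other point of $X$. The task is to find a shortest tour of $V\cup X$ that uses every link. It is promised that some shortest such tour is a simple polygon.
\end{framed}

The \emph{size} of an instance is $N=|V|+|X|$. An instance of $\ETSP$ is the special case with $L=\emptyset$ and $N=n$. Our aim in this section is to make $N$ polynomial in $k$.

Let $V$ be the set of inner points, and let $x_{1},\ldots,x_{n-k}$ be the outer points in cyclic order. The segments $x_{i}x_{i+1}$, with indices taken cyclically, are the \emph{hull edges}. An optimal tour goes from $x_{i}$ to $x_{i+1}$ either directly or through a sequence of inner points. Following~\cite{GR}, in the latter case we call the hull edge \emph{important}. For $(u,v)\in V\times V$, with $u=v$ allowed, define
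\[
c_{uv}(x_{i}x_{i+1})=|x_{i}u|+|vx_{i+1}|-|x_{i}x_{i+1}|.
\]
A set of hull edges is \emph{sufficient} for a set $E$ of hull edges if, for every $(u,v)$, it contains $k$ edges of $E$ that are cheapest with respect to $c_{uv}$. Ties may be broken arbitrarily, and if $|E|<k$ the set must contain all of $E$.

\begin{lemma}\label{lem:exchange}
If $H$ is sufficient for the set of all hull edges, then some optimal tour uses every hull edge outside $H$.
\end{lemma}

\begin{proof}
Take an optimal tour with the fewest important edges outside $H$, and suppose that $e=x_{i}x_{i+1}\notin H$ is important. Let the tour go through $x_{i},u,\ldots,v,x_{i+1}$. There are $k$ edges $e'\in H$ with $c_{uv}(e')\leq c_{uv}(e)$. At most $k-1$ hull edges other than $e$ are important, so the tour uses one such $e'$ directly. Moving the path $u,\ldots,v$ from $e$ to $e'$ changes the length by $c_{uv}(e')-c_{uv}(e)\leq 0$. The new tour is optimal and has fewer important edges outside $H$, a contradiction.
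\qed
\end{proof}

Evaluating every $c_{uv}$ on every hull edge would take $\Theta(nk^{2})$ time. We avoid this with the next theorem and the usual linearization of polynomial inequalities~\cite{AM}. A hyperplane \emph{crosses} a simplex if it intersects the simplex but does not contain it.

\begin{theorem}[Matou\v{s}ek~\cite{Matousek}]\label{thm:partition}
Fix $d\geq 2$. Given $r^{2}$ points in $\mathbb{R}^{d}$, where $r\geq 2$, one can deterministically and in $\bigo(r^{2}\log r)$ time partition them into classes of at least $r$ and fewer than $2r$ points, and enclose each class in a relatively open simplex, so that every hyperplane crosses $\bigo(r^{1-1/d})$ of the simplices.
\end{theorem}

\begin{lemma}\label{lem:select}
A set of at most $k^{3}$ hull edges that is sufficient for the set of all hull edges can be found in $\bigo(n\log k)+k^{\bigo(1)}$ time and $k^{\bigo(1)}$ space.
\end{lemma}

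\begin{proof}
Describe a hull edge $e=x_{i}x_{i+1}$ by five numbers: the coordinates of its ends and its length $\ell$. Lift $e$ to the point of $\mathbb{R}^{d}$, $d=125$, whose coordinates are the nonconstant monomials of degree at most four in these numbers. Fix $u$, $v$, and a real $\theta$, and put $a=|x_{i}u|^{2}$, $b=|vx_{i+1}|^{2}$, and $z=\theta+\ell$. The condition $c_{uv}(e)<\theta$ says that $\sqrt{a}+\sqrt{b}<z$, which is equivalent to
\[
z>0,\qquad z^{2}-a-b>0,\qquad (z^{2}-a-b)^{2}-4ab>0.
\]
So it is decided by the position of the lifted point with respect to three hyperplanes.

Let $r=k^{2d}$ and $m=r^{2}$. We first show how to find, in $\bigo(m\log k)$ time, at most $k^{3}$ edges sufficient for a given set $E$ of $m$ hull edges. Apply Theorem~\ref{thm:partition} to the lifted edges and pick a representative of each class. There are between $r/2$ and $r$ classes, and a hyperplane crosses $\bigo(r/k^{2})$ simplices. For each $(u,v)$, find the $k$ cheapest representatives, and let $\theta$ be the largest of their costs. Collect the classes of these representatives, and also the classes whose simplices are crossed by one of the three hyperplanes for $u$, $v$, and $\theta$.

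In a class that was not collected, either all edges cost less than $\theta$ or none does, and the representative does not. So we have collected all edges of cost less than $\theta$, and at least $k$ edges of cost at most $\theta$. Hence $k$ cheapest collected edges are also $k$ cheapest edges of $E$. We have collected $\bigo((k+r/k^{2})r)=\bigo(m/k^{2})$ edges, so with linear time selection~\cite{median} one pair $(u,v)$ takes $\bigo(r+m/k^{2})$ time. Over all pairs this is $\bigo(m)$.

Now read the hull edges into a buffer. Whenever it holds $m$ edges, shrink it to at most $k^{3}\leq m/2$ edges as above. Shrinking does not change the $k$ smallest values of any $c_{uv}$ in the buffer, so the buffer is always sufficient for the edges read so far. There are $\bigo(n/m)$ such steps. At the end, shrink the buffer once more by brute force in $\bigo(k^{2}m)$ time.
\qed
\end{proof}

\begin{theorem}\label{thm:reduction}
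In $\bigo(n\log k)+k^{\bigo(1)}$ time and $k^{\bigo(1)}$ space we can reduce $\ETSP$ to an instance of $\CETSP$ with $|V|=k$ and $N=\bigo(k^{3})$. An optimal tour of the original instance is obtained from an optimal tour of the new one by replacing each link with a chain of hull edges.
\end{theorem}

\begin{proof}
Let $H$ consist of the edges from Lemma~\ref{lem:select} and of all hull edges that meet a horizontal or vertical line through an inner point. There are at most $8k$ edges of the second kind. We find them by binary search in the sorted coordinates of the inner points, in $\bigo(\log k)$ time per hull edge. Let $X$ be the set of ends of the edges in $H$, and let $C$ be the convex hull of $X$. Every inner point sees a point of $C$ strictly to its left, strictly to its right, strictly above it, and strictly below it, so it lies in the interior of $C$. All points of $X$ lie on $\partial C$, in the same cyclic order as on the original hull.

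The hull edges outside $H$ form maximal chains, each of which joins two consecutive points of $X$. For each chain we put the segment between its ends into $L$. Replacing chains with links gives a bijection between the tours of the original instance that use all hull edges outside $H$ and the tours of $V\cup X$ that use all links. It changes all lengths by the same amount. By Lemma~\ref{lem:exchange}, some optimal tour $\tau_{0}$ is of the former kind, so optimal tours of the new instance yield optimal tours of the original one.

It remains to verify the promise, which we do for the image $\tau$ of $\tau_{0}$. An edge of $\tau$ with an end in $V$ is an edge of the simple polygon $\tau_{0}$, and it lies in the interior of $C$ except possibly for one end. Every other edge of $\tau$ is a link or belongs to $H$. These edges are distinct parts of $\partial C$ between consecutive points of $X$. Thus edges of $\tau$ meet only in common ends.
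\qed
\end{proof}

\section{Searching over squares}\label{sec:searching}

Fix an instance of $\CETSP$ and put $P=V\cup X$. Fix also an optimal tour $\tau$ that is a simple polygon, and call its edges outside $L$ \emph{free}. All squares are closed and axis-parallel, and $aQ$ denotes the square $Q$ scaled by $a$ about its center. A \emph{separator} is the boundary of a square. Its two \emph{sides} are the open interior and the open exterior, and the four segments that form it are its \emph{walls}.

We begin with the packing property~\cite{Kann,SmithWormald}. We include a proof because we need it in the presence of links, and for edges that merely pass through a square.

\begin{lemma}\label{lem:packing}
A square $Q$ of width $\lambda$ is met by at most $625$ free edges of length at least $\lambda$.
\end{lemma}

\begin{proof}
Orient $\tau$. In each such edge choose a subsegment of length $\lambda$ that meets $Q$, and so lies in $3Q$. Cut $3Q$ into $25$ equal squares, whose diameter is $3\sqrt{2}\lambda/5<\lambda$. If there are more than $625$ edges, then two of them, $pp'$ and $qq'$, have subsegments $aa'$ and $bb'$ that start in the same small square and end in the same small square. Then $|ab|+|a'b'|<2\lambda=|aa'|+|bb'|$, and so
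\[
|pq|+|p'q'|\leq |pa|+|ab|+|bq|+|p'a'|+|a'b'|+|b'q'|<|pp'|+|qq'|.
\]
If $p'=q$ or $q'=p$, the first and the last expression are equal, which is absurd. Otherwise, replacing $pp'$ and $qq'$ with $pq$ and $p'q'$ gives a shorter tour that still uses every link.
\qed
\end{proof}

In the recursion, $W$ below will be the set of points of the current subproblem, and $Z$ the subset that we wish to split evenly. Let $\alpha=25/26$.

\begin{theorem}\label{thm:separator}
Let $Z\subseteq W\subseteq P$ with $|Z|>26$, where membership in $Z$ and $W$ can be tested in $N^{\bigo(1)}$ time and constant space. Put $K=|W\cap V|$ and $s=\sqrt{K}+\log^{2}N$. In $2^{\bigo(s)}$ time and $\bigo(s)$ space we can find a separator $\sigma$ disjoint from $P$ and generate, one at a time, a list of $2^{\bigo(s)}$ sets of segments, such that:
\begin{enumerate}
\item each side of $\sigma$ contains at most $\alpha|Z|$ points of $Z$,
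\item every set on the list consists of $\bigo(s)$ segments, each of which joins two points of $W$ and meets $\sigma$,
\item every set of edges of $\tau$ that join two points of $W$ and meet $\sigma$ is on the list.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Balance.} Among the squares that are centered at a point of $Z$ and contain at least $|Z|/26>1$ points of $Z$, take a smallest one. Choose coordinates so that it is $[-1,1]^{2}$, and let $\sigma_{t}=\{p:\|p\|_{\infty}=t\}$. For $1<t<2$, at most $\alpha|Z|$ points of $Z$ lie outside $\sigma_{t}$. The inside of $\sigma_{t}$ is covered by $25$ squares of width $4/5$. Each of them contains fewer than $|Z|/26$ points of $Z$, since otherwise the square of width $8/5$ centered at one of these points would contradict our choice. So every such $\sigma_{t}$ has the first property.

\medskip\noindent
\emph{Choosing $t$.} Let $J=\lceil\log N\rceil+3$. The \emph{candidates} are the $2^{J}$ numbers $t=1+(i+\frac12)2^{-J}$ with $0\leq i<2^{J}$. A candidate is \emph{clear} if $\bigl|\|p\|_{\infty}-t\bigr|>2^{-J}$ for all $p\in P$. Each point rules out at most three candidates and $2^{J}\geq 8N$, so more than half of the candidates are clear.

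For $1\leq j\leq J$, let $G_{j}$ be the subdivision of $[-2,2]^{2}$ into $16\cdot 4^{j}$ square cells of width $2^{-j}$. For a cell $Q$ put $w(Q)=|W\cap 5Q|$, and define
\[
\Phi(t)=\sum_{j=1}^{J}\ \sum_{\substack{Q\in G_{j}\\ Q\cap\sigma_{t}\neq\emptyset}}\bigl\lceil\log(1+w(Q))\bigr\rceil .
\]
We take $\sigma=\sigma_{t}$ for a clear candidate $t$ that minimizes $\Phi(t)$. There are $\bigo(N^{2})$ cells in total, so $\sigma$ can be found by exhaustive search in $N^{\bigo(1)}$ time and constant space. We claim that $\Phi(t)=\bigo(s)$. Because at least half of the candidates are clear, it is enough to show that the average of $\Phi$ over all candidates is $\bigo(s)$.

On a cell $Q\in G_{j}$ the values of $\|p\|_{\infty}$ fill an interval of length at most $2^{-j}$. Hence $Q$ meets $\sigma_{t}$ for at most $2^{J-j}+1$ candidates, which is a fraction of at most $2^{1-j}$. Put $v(Q)=|W\cap V\cap 5Q|$ and $x(Q)=|X\cap 5Q|$. Since $\lceil\log(1+w)\rceil\leq 2\log(1+w)$ for integers $w\geq 0$, the average of $\Phi$ is at most
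\begin{equation}\label{eq:average}
4\sum_{j=1}^{J}2^{-j}\sum_{Q\in G_{j}}\log(1+v(Q))\;+\;4\sum_{j=1}^{J}2^{-j}\sum_{Q\in G_{j}}\log(1+x(Q)).
\end{equation}

The first term vanishes if $K=0$, so let $K\geq 1$. A point lies in $5Q$ for at most $36$ cells $Q\in G_{j}$, so $\sum_{Q\in G_{j}}v(Q)\leq 36K$. By concavity of the logarithm,
\[
2^{-j}\sum_{Q\in G_{j}}\log(1+v(Q))\leq 16\cdot 2^{j}\log(1+3K/4^{j})=16\sqrt{K}\,y_{j}\log(1+3/y_{j}^{2}),
\]
where $y_{j}=2^{j}/\sqrt{K}$. We have $y\log(1+3/y^{2})=\bigo(\min\{\sqrt{y},1/y\})$ for all $y>0$, and the $y_{j}$ form a geometric progression with ratio $2$. So the first term of~(\ref{eq:average}) is $\bigo(\sqrt{K})$.

For the second term, split $\partial C$ into four chains that are monotone in both coordinates. Extend $G_{j}$ by two layers of cells all around. A monotone chain meets $\bigo(2^{j})$ cells of the extended grid, so only $\bigo(2^{j})$ cells $Q\in G_{j}$ have $x(Q)>0$. Each $j$ therefore contributes $\bigo(\log N)$, and the second term is $\bigo(\log^{2}N)$. This proves the claim.

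\medskip\noindent
\emph{The list.} Consider the edges of $\tau$ that join two points of $W$ and meet $\sigma$. They are of three kinds.
\begin{enumerate}[(i)]
\item Links. A wall of $\sigma$ intersects $\partial C$ in at most two points or in one segment, and it contains no point of $X$. So it meets at most two links, and $\sigma$ meets at most $8$.
\item Free edges of length at least $1$. Sixteen unit squares cover $\sigma$, so by Lemma~\ref{lem:packing} there are at most $10000$ of them.
\item Free edges of length less than $1$. Since $t$ is clear, such an edge is longer than $2^{-J}$, so its length lies in $[2^{-j},2^{1-j})$ for some $1\leq j\leq J$. Assign it to a cell $Q\in G_{j}$ that contains one of its points on $\sigma$. Both of its ends lie in $5Q$. By Lemma~\ref{lem:packing}, at most $625$ edges are assigned to any one cell.
\end{enumerate}
Accordingly, we go through all ways of choosing at most $10008$ segments with ends in $W$ and, for each cell $Q\in G_{1}\cup\dots\cup G_{J}$ that meets $\sigma$, at most $625$ segments with ends in $W\cap 5Q$. We put their union on the list if all of them meet $\sigma$. This gives the third property. The number of choices is at most
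\[
(1+N^{2})^{10008}\prod_{Q}\bigl(1+w(Q)^{2}\bigr)^{625}=2^{\bigo(\log N+\Phi(t))}=2^{\bigo(s)},
\]
where the product is over the cells that meet $\sigma$. At most $\Phi(t)$ of these cells have $w(Q)>0$. So every choice has $\bigo(s)$ segments, and we can step through the choices with $\bigo(s)$ counters.
\qed
\end{proof}

\section{$\GETSP$}\label{sec:recursion}

The subproblems of our recursion ask for paths between prescribed pairs of points, like the generalized problem of~\cite{separators,GR}. We also record the separators and the edges that created a subproblem. They let us both avoid storing its points and restrict the pairs that need to be tried.

A \emph{region} of depth $i$ is specified by separators $\sigma_{1},\ldots,\sigma_{i}$ disjoint from $P$ and one side of each. We write $R$ for the intersection of these sides, which is the whole plane if $i=0$, and $\Sigma$ for $\sigma_{1}\cup\dots\cup\sigma_{i}$. Along with the region we have a set $D$ of \emph{removed} segments with ends in $P$. One of them, $e_{0}$, is distinguished, and each of the others meets $\Sigma$. The \emph{active points} and the \emph{terminals} are
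\[
W=\{p\in P\cap R:\deg_{D}(p)\leq 1\},\qquad B=\{p\in P\cap R:\deg_{D}(p)=1\}.
\]

\begin{framed}
\noindent \emph{\textbf{Generalized Euclidean Traveling Salesman Problem}} $\GETSP$
\\[5pt]
\noindent The input consists of $R$, $D$, and a perfect matching $M$ on $B$. A \emph{solution} is a set $F$ of segments with ends in $W$, disjoint from $D$, such that:
\begin{enumerate}
\item $F$ forms vertex-disjoint paths that cover $W$, and the pairs of ends of these paths are exactly the pairs of $M$,
\item $F$ contains every link outside $D$ that has both ends in $W$.
\end{enumerate}
The task is to find a solution of minimum total length.
\end{framed}

To solve $\CETSP$, we try every segment $e_{0}$ with ends in $P$ and solve the instance of depth $0$ with $D=M=\{e_{0}\}$. Adding $e_{0}$ to any of its solutions gives a tour that uses all links.

Most instances that we meet come from wrong guesses. Call an instance \emph{faithful} if $D\subseteq\tau$ and the set $F^{*}$ of the edges of $\tau\setminus D$ incident to $W$ is a solution none of whose segments meets $\Sigma$. The initial instance is faithful whenever $e_{0}\in\tau$.

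Let $\sigma$ be a further separator disjoint from $P$, which divides $R$ into $R_{\inn}$ and $R_{\out}$. Let $S$ be a set of segments that have both ends in $W$ and meet $\sigma$. Denote the active points and the terminals of $(R_{\inn},D\cup S)$ by $W_{\inn}$ and $B_{\inn}$, and similarly for $R_{\out}$. Let $M_{\inn}$ and $M_{\out}$ be perfect matchings on $B_{\inn}$ and $B_{\out}$. The triple $(S,M_{\inn},M_{\out})$ is \emph{valid} if:
\begin{enumerate}[(a)]
\item $S\cap D=\emptyset$, and no point has degree more than two in $D\cup S$,
\item every link outside $D\cup S$ with both ends in $W$ has both ends in $W_{\inn}$ or both ends in $W_{\out}$,
\item the multigraph formed by $S$, $M_{\inn}$, and $M_{\out}$ consists of vertex-disjoint paths whose pairs of ends are exactly the pairs of $M$.
\end{enumerate}
Its \emph{children} are the instances $(R_{\inn},D\cup S,M_{\inn})$ and $(R_{\out},D\cup S,M_{\out})$.

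\begin{lemma}\label{lem:split}
For a valid triple, the union of $S$ with any solutions of the two children is a solution of the parent. Conversely, if the parent is faithful and $S$ is the set of the edges of $F^{*}$ that meet $\sigma$, then $S$ extends to a valid triple whose children are faithful, and their sets $F^{*}_{\inn}$ and $F^{*}_{\out}$ partition $F^{*}\setminus S$.
\end{lemma}

\begin{proof}
The union arises from the multigraph in (c) by replacing each pair of $M_{\inn}$ and $M_{\out}$ with a path. The internal vertices of these paths have degree zero in $D\cup S$ and are not terminals, so they do not occur in the multigraph. Hence the union consists of vertex-disjoint paths with the right ends. It covers $W$, because every point of $W\setminus(W_{\inn}\cup W_{\out})$ is incident to $S$. It avoids $D$ by (a), and it contains the required links by (b).

For the converse, (a) holds because $S\subseteq\tau\setminus D$. Every edge of $F^{*}\setminus S$ lies on one side of $\sigma$, and both of its ends remain active. Let $F^{*}_{\inn}$ and $F^{*}_{\out}$ be the sets of these edges on the two sides. Then (b) holds, because $F^{*}$ contains the links in question. The set $F^{*}_{\inn}$ consists of the edges of $\tau\setminus(D\cup S)$ incident to $W_{\inn}$. It is acyclic, and each $p\in W_{\inn}$ has degree $2-\deg_{D\cup S}(p)$ in it. So it forms paths that cover $W_{\inn}$ and whose ends are the points of $B_{\inn}$. Let $M_{\inn}$ pair up the ends of each path, and define $M_{\out}$ likewise. Both children are then faithful. The multigraph in (c) is $F^{*}$ with these paths shortened to single edges, so (c) holds.
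\qed
\end{proof}

There are $b^{\Theta(b)}$ matchings on $b$ terminals, which is too many to try. The following lemma, proved later in this section, gives a much shorter list.

\begin{lemma}\label{lem:matchings}
Given $R$ of depth $i\geq 1$ and $D$, with $b$ terminals, we can generate, one at a time, a list of $2^{\bigo(b+i^{2}\log N)}$ perfect matchings on $B$, in $2^{\bigo(b+i^{2}\log N)}$ time and $\bigo(b+1)$ space. If $(R,D,M)$ is faithful, then $M$ is on the list.
\end{lemma}

\begin{algorithm}[t]
\caption{$\textsc{Solve}(R,D,M)$, for an instance of depth $i$.}
\label{alg:solve}
\begin{algorithmic}[1]
\If{$|W|\leq 26$}
\State \Return the optimum found by brute force, or $\infty$ if there is no solution
\EndIf
\State Let $Z$ be $W$, $W\cap V$, or $B$, according as $i\bmod 3$ is $0$, $1$, or $2$.
\If{$|Z|\leq 26$}
\State $Z\gets W$
\EndIf
\State Find $\sigma$ by Theorem~\ref{thm:separator}, and set $\mathit{best}\gets\infty$.
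\ForAll{$S$ on the list of Theorem~\ref{thm:separator} that satisfy (a) and (b)}
\ForAll{$M_{\inn}$ on the list of Lemma~\ref{lem:matchings} for $(R_{\inn},D\cup S)$}
\ForAll{$M_{\out}$ on the list of Lemma~\ref{lem:matchings} for $(R_{\out},D\cup S)$}
\If{(c) holds}
\State $y\gets\textsc{Solve}(R_{\inn},D\cup S,M_{\inn})+\textsc{Solve}(R_{\out},D\cup S,M_{\out})$
\State $\mathit{best}\gets\min\{\mathit{best},\ y+\sum_{e\in S}|e|\}$
\EndIf
\EndFor
\EndFor
\EndFor
\State \Return $\mathit{best}$
\end{algorithmic}
\end{algorithm}

The recursion is given as Algorithm~\ref{alg:solve}. By the first part of Lemma~\ref{lem:split}, it always returns $\infty$ or the length of a solution. On a faithful instance, the triple from the second part of the lemma is among those tried, by Theorem~\ref{thm:separator} and Lemma~\ref{lem:matchings}. So by induction the returned value is at most the length of $F^{*}$. Taking the best $e_{0}$, we obtain exactly the length of $\tau$.

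We now bound the running time. The estimates hold for all instances, faithful or not. The set $W$ never grows, and it shrinks by a factor of $\alpha$ at every depth divisible by three. So the depth is at most $h=\bigo(\log N)$. In the same way, at depth $i$ we have $|W\cap V|\leq\alpha^{\lfloor i/3\rfloor}k+26$. The parameter $s$ of Theorem~\ref{thm:separator} is therefore $\bigo(s_{i})$, where
\[
s_{i}=\alpha^{\lfloor i/3\rfloor/2}\sqrt{k}+\log^{2}N .
\]
A point of $B_{\inn}$ or $B_{\out}$ is either a point of $B$ on the corresponding side of $\sigma$ or an end of a segment in $S$. If $i\bmod 3=2$, then each side has at most $\max\{\alpha|B|,26\}$ points of $B$. So for a suitable constant $c$, every set of terminals formed at depth $i$ has size at most $b_{i}$, where $b_{0}=2$ and
\[
b_{i+1}=\begin{cases}\alpha b_{i}+cs_{i}&\text{if } i\bmod 3=2,\\ b_{i}+cs_{i}&\text{otherwise.}\end{cases}
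\]
The summand $cs_{i}$ enters $b_{i+1+l}$ with a coefficient of at most $\alpha^{\lfloor l/3\rfloor}$, and these coefficients have a bounded sum. The same is true of $b_{0}$. Hence
\begin{equation}\label{eq:sum}
\sum_{i=0}^{h}(s_{i}+b_{i})=\bigo\Bigl(\sum_{i=0}^{h}s_{i}\Bigr)=\bigo(\sqrt{k}+\log^{3}N).
\end{equation}
For a call at depth $i<h$, both the number of recursive calls and the time spent outside them are $2^{\bigo(s_{i}+b_{i+1}+(i+1)^{2}\log N)}$. A call that uses brute force takes $N^{\bigo(1)}$ time. Multiplying over all depths and over the $\bigo(N^{2})$ choices of $e_{0}$, we get $2^{\bigo(\sqrt{k}+\log^{4}N)}$.

Next we prove Lemma~\ref{lem:matchings}. The idea is to extend the paths of $F^{*}$ until they hit $\Sigma$. This gives a plane graph with few vertices in which the order of the edges around every vertex is known in advance.

\begin{proof}[of Lemma~\ref{lem:matchings}]
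The walls of the separators lie on at most $2i$ horizontal and $2i$ vertical lines. Call the at most $4i^{2}$ points where a horizontal one meets a vertical one \emph{nodes}. Deleting the nodes breaks $\Sigma$ into at most $8i^{2}$ disjoint open segments, called \emph{pieces}.

Let $p$ be a terminal that is not an end of $e_{0}$. Its unique removed segment meets $\Sigma$. Walk from $p$ along this segment up to the first point of $\Sigma$. We call this point the \emph{port} of $p$, and the traversed part the \emph{lead} of $p$. Apart from the port, the lead lies in $R$. A terminal is \emph{regular} if it is not an end of $e_{0}$ and its port is not a node. The lead of a regular terminal reaches a piece transversally, because pieces are open. Each piece is contained in some $\sigma_{j}$, and $R$ lies on one side of $\sigma_{j}$, so all leads reach a given piece from the same side.

For each piece, arrange the regular terminals whose ports lie on it in a cyclic list, in the order of their ports along the piece. The direction is the one that has $R$ on its left. These lists depend only on $R$ and $D$, and we compute them in $N^{\bigo(1)}$ time and $\bigo(b+1)$ space. Ties, which can occur only in unfaithful instances, are broken arbitrarily.

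Suppose now that $(R,D,M)$ is faithful. Since $\tau$ is a simple polygon and $\Sigma$ avoids $P$, each point of $\Sigma$ lies on at most one removed segment. So a node is the port of at most two terminals, and at most $8i^{2}+2$ terminals are irregular. Two regular terminals cannot share a port, as they would be the ends of one segment and their leads would reach the piece from opposite sides. It follows, again because $\tau$ is simple, that the leads of regular terminals are pairwise disjoint and that each of them touches $F^{*}$ only at its own terminal.

For each pair of $M$ with two regular terminals, concatenate their leads with the path of $F^{*}$ between them. This gives pairwise disjoint simple arcs that lie in $R$ except for their ends. Next to each piece that contains an end of an arc, on the side opposite to $R$, place a vertex and join it by segments to these ends. If the vertices are close enough to the middles of the spans of their ends, the new segments cross neither each other nor the arcs. We obtain a plane multigraph $G$ with at most $8i^{2}$ vertices, whose edges are the arcs. The clockwise order of the edges around a vertex is given by the list of its piece, restricted to the ends of arcs.

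We describe $M$ by the following data:
\begin{enumerate}
\item the pairs of $M$ that contain an irregular terminal,
\item the pairs of $M$ that form a spanning forest of $G$,
\item one bit for each remaining terminal, as explained below.
\end{enumerate}
To decode, delete the terminals of the first item from the lists, which then give the clockwise orders in $G$. Contract the edges of the forest one by one. Contracting the edge $\{p,q\}$ keeps the graph plane and replaces the cyclic lists $(p,p_{1},\ldots,p_{f})$ and $(q,q_{1},\ldots,q_{g})$ with $(p_{1},\ldots,p_{f},q_{1},\ldots,q_{g})$. In the end every edge is a loop. Two loops at a vertex of a plane multigraph cannot interleave. So if we read each list from its terminal of smallest index, the remaining pairs form a well-parenthesized word. The bit of a terminal tells whether it opens or closes its pair, and these bits determine the rest of $M$.

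The first two items contain at most $16i^{2}+2$ pairs, so there are $2^{b}N^{\bigo(i^{2})}$ descriptions. We go through all of them and output the result whenever the decoding produces a perfect matching on $B$. The pairs in a description are disjoint, so storing and decoding it takes $\bigo(b+1)$ space.
\qed
\end{proof}

It remains to bound the space. A call at depth $i$ stores its separator, the side being processed, the current triple, the best triple so far with its value, and the states of the three generators. Together with the space for testing (a), (b), and (c), this is $\bigo(s_{i}+b_{i}+b_{i+1})$ words. The sets $W$ and $D$ are never copied. The set $D$ is the union of $\{e_{0}\}$ and the current sets $S$ on the stack. We test membership in $W$ or $B$ by scanning the stack, in $N^{\bigo(1)}$ time and constant space. By~(\ref{eq:sum}), the total is $\bigo(\sqrt{k}+\log^{3}N)$.

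To print the edges of a solution, we run the call to find its best triple, print $S$, and recursively print solutions of the two children. A brute force call prints its solution directly. This multiplies the time by $\bigo(h)$. To print the tour in cyclic order, we repeat this deterministic procedure $N$ times, each time keeping only the two edges incident to the current point. Neither step affects our bounds, so we have proved the following.

\begin{theorem}\label{thm:core}
An instance of $\CETSP$ of size $N$ with $|V|=k$ can be solved in $2^{\bigo(\sqrt{k}+\log^{4}N)}$ time and $\bigo(\sqrt{k}+\log^{3}N)$ working space.
\end{theorem}

Taking all points as $V$ and $X=L=\emptyset$ settles the problem without a parameter.

\begin{corollary}
A shortest tour of $n$ points in the Euclidean plane can be found in $2^{\bigo(\sqrt{n})}$ time and $\bigo(\sqrt{n})$ working space.
\end{corollary}

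Finally, we apply the reduction, but only when $k$ is so small that its output is cheap to store.

\begin{theorem}\label{thm:main}
$\ETSP$ can be solved deterministically in $\bigo(n\log k)+2^{\bigo(\sqrt{k})}$ time and $\bigo(\sqrt{k}+\log^{\bigo(1)}n)$ working space. If the cyclic order of the outer points is not given, it can be solved in $\bigo(n\log n)+2^{\bigo(\sqrt{k})}$ time and linear space.
\end{theorem}

\begin{proof}
If $k\geq\lceil\log n\rceil^{8}$, apply Theorem~\ref{thm:core} to the input with $L=\emptyset$. Since $\log^{4}n\leq\sqrt{k}$, this takes $2^{\bigo(\sqrt{k})}$ time and $\bigo(\sqrt{k})$ space.

Otherwise apply Theorem~\ref{thm:reduction}, which takes $\bigo(n\log k)+k^{\bigo(1)}$ time and $k^{\bigo(1)}=\log^{\bigo(1)}n$ space. The new instance has $N=\bigo(k^{3})$, so Theorem~\ref{thm:core} solves it in $2^{\bigo(\sqrt{k})}$ time within the same space bound. While printing the tour we expand the links into chains, in $\bigo(n)$ total time.

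For the second statement, first compute the convex hull in $\bigo(n\log n)$ time and linear space.
\qed
\end{proof}

\end{document}
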